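\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{\Large Computation in the Presence of Noise:\\ Rate One Requires an Abelian Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Elias's model of computation in the presence of noise, $M$ sources separately encode $K$ operands each, $N$ copies of a gate $f$ act on the encoded symbols, and a decoder must recover the $K$ values of $f$ from the noisy gate outputs, for every choice of operands. Without noise the optimal rate $K/N$ is $1$. We determine, for every finite gate and with no restriction on the encoding and decoding maps, whether this rate survives a small amount of noise. It does if $f$ is addition in an abelian group, up to restricting and relabeling the symbols. In that case one fault is corrected with $O(\log K)$ extra gates. For every other gate, including AND, matrix multiplication and multiplication in a nonabelian group, even one erasure requires $\Omega(K)$ extra gates, and the capacity is discontinuous at zero noise. More generally, we characterize the types of faults that a given gate can correct at vanishing cost. The converse rests on an inequality showing that the outputs of any product set of density $e^{-\delta N}$ can carry only abelian parity checks, at all but a small fraction of the gates.
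\end{abstract}

\section{Introduction}
Coding protects an unreliable link at a cost that vanishes with the noise. Whether it can do the same for an unreliable \emph{operation} is a basic question in fault-tolerant computation \cite{Spielman,RachlinSavage}, computation over multiple-access channels \cite{NazerGastpar} and coded distributed computing \cite{LCC,CSA,Rudow}. This work studies the question in its original form.

In the model proposed by Elias in 1958 \cite{Elias}, blocks of operands are encoded separately, a noisy gate is applied symbol by symbol, and the result is decoded. Linear codes protect an XOR gate as efficiently as a wire, and residue checks protect an adder \cite{Peterson}. For AND, the results of Elias \cite{Elias}, Peterson and Rabin \cite{PetersonRabin}, Winograd \cite{Winograd} and Ahlswede \cite{Ahlswede} are negative. They restrict the code, typically by requiring that the noiseless gates output a codeword determined by the desired result. The restriction matters. As Elias noted, without it a positive rate is achievable, because the gates can simply relay both operands to the decoder. The capacity studied by Simon \cite{Simon} also constrains the encoding.

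The same model underlies coded computing with several data sources, where a gate is a server and an erasure is a straggler. Lagrange codes \cite{LCC} and cross-subspace alignment codes \cite{CSA} protect $K$ evaluations of a degree-$d$ polynomial with about $dK$ servers over a large field. The converse in \cite{LCC} assumes linear encoders. This restriction also matters, since nonlinear encoders can be far more efficient (Section \ref{sec:examples}).

These results leave a basic question unanswered. \emph{If the encoders and the decoder are arbitrary, which gates can be protected against weak noise at a rate approaching one?} To our knowledge the answer was not known even for AND. For an AND gate whose output is flipped with probability $\epsilon$, relaying the operands achieves half the capacity of the binary symmetric channel. The cut-set upper bound is the full capacity of that channel, which tends to $1$ as $\epsilon\to0$.

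We answer the question for all finite gates. Call a gate \emph{abelian} if, after relabeling, its output is the sum of its inputs in an abelian group. Such gates can be protected with the syndrome technique of K\"orner and Marton \cite{KM}. We prove that there are no other cases. Every other gate $f$ loses a fraction $c_f>0$ of its rate to any positive erasure or symmetric noise, and even to a single erasure. The constant $c_f$ is obtained by compactness, and we do not determine its best value.

The main step is an inequality for the distribution of the gate outputs when the inputs are drawn from a dense product set. Its algebraic condition is the notion of an \emph{abelian embedding}, introduced by Bhangale, Khot and Minzer \cite{BKM1,BKM2} in the study of constraint satisfaction; see \cite{Minzer} for a survey. The inverse theorems in \cite{BKM2,BKLM} concern correlations of constant size, and their stated bounds lose at least one exponential. A code of rate near one has density $e^{-\delta N}$, which is outside that range. We use ideas from quantum information theory instead. Lancien and Winter \cite{LancienWinter} showed that a test that no product state passes with certainty is passed with exponentially small probability under parallel repetition. We prove a statement of this kind by conditioning on a few positions, as in \cite{Raz}, and decoupling the sources through local measurements and the chain rule, as in \cite{BrandaoHarrow}. We also keep track of the input distribution during the conditioning. This excludes product vectors with zero entries, which do not correspond to any group and are a known obstruction \cite{BKM2}. All the arguments are given in full and need only linear algebra and Shannon entropy.

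The model is defined in Section \ref{sec:problem} and the results are stated in Section \ref{sec:results}. Section \ref{sec:coding} proves the coding theorems from the inequality, and Section \ref{sec:smooth} proves the inequality. Section \ref{sec:conclusion} lists what remains open.

\emph{Notation:} We write $[1:n]=\{1,\ldots,n\}$. Logarithms and entropies are natural unless a base is shown. $D(\cdot\|\cdot)$ is relative entropy and $h(\cdot)$ is binary entropy. The word $\mathbf z$ with its $i^{th}$ symbol deleted is $\mathbf z_{-i}$. Functions of symbols act on words symbol by symbol. Constants, including those hidden in $O(\cdot)$, may depend on the gate.

\section{Problem Statement}\label{sec:problem}
A \emph{gate} is a nonconstant function from a product of finite alphabets onto a set $\cZ$,
\begin{align}
f:\cX\to\cZ,\qquad \cX=\cX_1\times\cdots\times\cX_M .
\end{align}
Two symbols of $\cX_m$ are interchangeable if exchanging them never changes the value of $f$. Merging such symbols does not affect the problem, and neither does removing a source whose alphabet has one symbol. We therefore assume that no two symbols are interchangeable and that $|\cX_m|\ge2$ for all $m$.

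Source $m$ holds $\mathbf x_m\in\cX_m^K$, and we write $\mathbf x=(\mathbf x_1,\ldots,\mathbf x_M)$. A \emph{code} consists of arbitrary deterministic encoders $\mathrm{Enc}_m:\cX_m^K\to\cX_m^N$ and an arbitrary decoder. The $N$ gates produce
\begin{align}
\mathbf z=f\big(\mathrm{Enc}_1(\mathbf x_1),\ldots,\mathrm{Enc}_M(\mathbf x_M)\big)\in\cZ^N .
\end{align}
The decoder observes a corrupted version of $\mathbf z$ and must output $f(\mathbf x)\in\cZ^K$. The \emph{rate} is $K/N$. We consider two kinds of corruption.

\begin{enumerate}
\item \emph{A bounded number of faults.} Let $N_f(K,t)$ be the least $N$ for which some code is correct for every $\mathbf x$ whenever at most $t$ symbols of $\mathbf z$ are erased or altered.
\item \emph{Random faults.} The symbols of $\mathbf z$ pass independently through a channel $W(y|z)$ whose finite output alphabet contains $\cZ$. Its fault probability is $\epsilon=\max_z(1-W(z|z))$. The error of a code is the maximum over $\mathbf x$ of the probability of incorrect decoding. The \emph{capacity} $C_f(W)$ is the supremum of the numbers $R$ for which there are codes of rate at least $R$ and arbitrarily small error.
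\end{enumerate}
We say that $W$ \emph{confuses} two distinct outputs $a,b\in\cZ$ if $W(y|a)W(y|b)>0$ for some $y$. Erasure and symmetric channels with $\epsilon>0$ confuse every pair.

\begin{definition}\label{def:rep}
A \emph{representation} of $f$ consists of an abelian group $G$ and maps $\phi_m:\cX_m\to G$ and $g:\cZ\to G$ such that
\begin{align}
\phi_1(x_1)+\cdots+\phi_M(x_M)=g\big(f(x_1,\ldots,x_M)\big),\qquad\forall (x_1,\ldots,x_M)\in\cX.\label{eq:rep}
\end{align}
Outputs $a,b$ are \emph{inseparable} if $g(a)=g(b)$ in every representation. The gate is \emph{abelian} if no two distinct outputs are inseparable.
\end{definition}

\begin{remark}\label{rem:finest}
One finite representation separates all pairs that can be separated. Let $\Lambda$ be the abelian group with a generator for each input symbol and each output symbol, subject to the relations \eqref{eq:rep}. Two outputs are inseparable exactly when their generators are equal in $\Lambda$. This can be decided from a Smith normal form. Since $\Lambda$ is finitely generated, the distinct generators remain distinct in the finite group $G=\Lambda/q\Lambda$ for a suitable integer $q\geq 2$. From now on $(G,\phi_1,\ldots,\phi_M,g)$ denotes this representation. Thus $g(a)=g(b)$ if and only if $a$ and $b$ are inseparable.
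\end{remark}

\section{Results}\label{sec:results}
Without noise the capacity is $1$. Our first theorem determines which kinds of weak noise leave it close to $1$.

\begin{theorem}\label{thm:cap}
For every gate $f$ there are constants $c_f>0$ and $A_f<\infty$ such that the following holds for every channel $W$ with fault probability $0<\epsilon\le1/2$.
\begin{enumerate}
\item If $W$ confuses some pair of inseparable outputs, then $C_f(W)\le1-c_f$.
\item Otherwise, $C_f(W)\ge1-A_f\,\epsilon\ln(1/\epsilon)$.
\end{enumerate}
In particular, under erasure or symmetric noise, $C_f(W)\to1$ as $\epsilon\to0$ if and only if $f$ is abelian.
\end{theorem}

The gap $c_f$ does not depend on the channel. In fact a single fault is enough to produce it.

\begin{theorem}\label{thm:red}
If $f$ is abelian, then $N_f(K,t)\le K+O(t\ln(eK/t))$ for $1\le t\le K$. If $f$ is not abelian, then every code that tolerates one erasure has $K\le(1-c_f)N$.
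\end{theorem}

Both theorems are proved in Section \ref{sec:coding}. The next corollary, proved in the Appendix, applies them to familiar gates.

\begin{corollary}\label{cor:gates}
The following gates are not abelian, so each requires $\Omega(K)$ extra gates to tolerate one erasure:
\begin{enumerate}
\item every gate that fails to be injective in some argument for some fixed values of the other arguments, which includes every nonzero multilinear map over a finite field with $M\ge2$;
\item every gate with two output values, except parity up to relabeling;
\item multiplication in a finite nonabelian group.
\end{enumerate}
\end{corollary}

Our last result is the inequality behind the converse. Let $\mu$ be the distribution of $f(x)$ for uniform $x\in\cX$. For $F:\cZ^N\to\mathbb R$ and $\mathbf Z\sim\mu^N$, define
\begin{align}
V_i(F)=\E\Big[\big(F(\mathbf Z)-\E[F(\mathbf Z)\mid \mathbf Z_{-i},g(Z_i)]\big)^2\Big].
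\end{align}
This measures how much $F$ changes when $z_i$ is replaced by an inseparable symbol.

\begin{theorem}\label{thm:smooth}
For every gate $f$ and every $\eta\in(0,1)$ there are $\delta_0>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $\cU=\cU_1\times\cdots\times\cU_M$ with $\cU_m\subseteq\cX_m^N$ satisfy $|\cU|\ge e^{-\delta_0N}|\cX|^N$. For $\mathbf U$ uniform on $\cX^N$, put
\begin{align}
F(\mathbf z)=\Pr\big(\mathbf U\in\cU\mid f(\mathbf U)=\mathbf z\big).\label{eq:F}
\end{align}
Then, with $\mathbf Z\sim\mu^N$,
\begin{align}
\frac1N\sum_{i=1}^NV_i(F)\le\eta\,\E\big[F(\mathbf Z)^2\big].
\end{align}
\end{theorem}

The conditioning on $g(Z_i)$ is necessary. If each source imposes the parity check $\sum_i\phi_m(u_{m,i})=\text{constant}$, then $\cU$ has constant density for suitable constants, and each $g(z_i)$ is determined by $\mathbf z_{-i}$. Theorem \ref{thm:smooth} is proved in Section \ref{sec:smooth}.

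\section{The Cost of Correcting Faults}\label{sec:coding}

\subsection{Theorems \ref{thm:cap} and \ref{thm:red}: Converse}
Fix distinct outputs $a,b$. Call a code \emph{$(a,b)$-safe} if $f(\mathbf x)=f(\mathbf x')$ whenever the output words $\mathbf z,\mathbf z'$ produced by $\mathbf x,\mathbf x'$ satisfy one of the following:
\begin{itemize}
\item $\mathbf z=\mathbf z'$;
\item they differ in exactly one position, where one has $a$ and the other has $b$.
\end{itemize}

A code that tolerates one erasure is $(a,b)$-safe for all $a,b$. Next, suppose that $W$ confuses $a$ and $b$, so that $\kappa=\sum_y\min\{W(y|a),W(y|b)\}>0$. For $\mathbf z,\mathbf z'$ as above, the two distributions of the received word have total variation distance at most $1-\kappa$. If $f(\mathbf x)\ne f(\mathbf x')$, the two error probabilities therefore sum to at least $\kappa$. So every code with error below $\kappa/2$ is $(a,b)$-safe. Both converses now follow from the next lemma.

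\begin{lemma}\label{lem:safe}
There is $c_f>0$ such that $K/N\le1-c_f$ for every code that is $(a,b)$-safe for some distinct inseparable $a,b$.
\end{lemma}

\begin{proof}
Put $\mu_*=\min_z\mu(z)$, $L=\ln(1/\mu_*)$ and $\eta=\mu_*/8$. Let $\delta_0,N_0$ be given by Theorem \ref{thm:smooth}. Running several copies of a code side by side preserves its rate and its safety, so we may assume $N\ge N_0$.

Each encoder is injective. Indeed, if $\mathbf x_m\ne\mathbf x_m'$, the data of the other sources can be chosen so that the desired results differ, and safety then forbids $\mathrm{Enc}_m(\mathbf x_m)=\mathrm{Enc}_m(\mathbf x'_m)$. Hence $K\le N$, and the product $\cU$ of the $M$ codebooks has density $e^{-\delta N}$ in $\cX^N$, where
\begin{align}
\delta=(1-K/N)\ln|\cX|.
\end{align}
We must bound $\delta$ away from zero, so assume $\delta\le\delta_0$.

\emph{Step 1: A change of measure.} Define $F$ by \eqref{eq:F}. For uniform data, the gate outputs have distribution $p(\mathbf z)=e^{\delta N}\mu^N(\mathbf z)F(\mathbf z)$. By safety, the desired result is a function $d(\mathbf z)$ on the support of $F$. Under $p$, the word $d(\mathbf z)$ has distribution $\mu^K$. Let
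\begin{align}
\Gamma=\sum_{\mathbf z}\mu^N(\mathbf z)F(\mathbf z)^2,\qquad \nu(\mathbf z)=\mu^N(\mathbf z)F(\mathbf z)^2/\Gamma .
\end{align}
The mean of $F$ under $\mu^N$ is $e^{-\delta N}$, so $\Gamma\ge e^{-2\delta N}$. Since $F\le1$, we have pointwise
\begin{align}
\nu\le e^{2\delta N}\mu^N,\qquad \nu\le e^{\delta N}p.\label{eq:dom}
\end{align}
For the rest of this proof let $\mathbf Z\sim\nu$ and $\mathbf Y=d(\mathbf Z)$. The distribution of $\mathbf Y$ is at most $e^{\delta N}\mu^K$. We bound $H(\mathbf Z|\mathbf Y)$ from both sides.

\emph{Step 2: Upper bound.} Suppose that a distribution $\omega$ on $\cZ^n$ satisfies $\omega\le e^\lambda\mu^n$, and let $\bar\omega$ be the average of its $n$ marginals. Superadditivity and convexity of relative entropy give $D(\bar\omega\|\mu)\le\lambda/n$. By Pinsker's inequality, $\bar\omega$ is within total variation distance $\sqrt{\lambda/(2n)}$ of $\mu$. Since $0\le-\ln\mu\le L$,
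\begin{align}
\big|\E_\omega[-\ln\mu^n]-nH(\mu)\big|\le L\sqrt{n\lambda/2}.
\end{align}
Applying this to $\mathbf Z$ and to $\mathbf Y$ gives
\begin{align}
\bar\nu(a)&\ge\mu(a)-\sqrt\delta,\label{eq:marg}\\
H(\mathbf Z)&\le\E[-\ln\mu^N(\mathbf Z)]\le NH(\mu)+LN\sqrt\delta,\\
H(\mathbf Y)&\ge\E[-\ln\mu^K(\mathbf Y)]-\delta N\ge KH(\mu)-LN\sqrt\delta-\delta N.
\end{align}
Now $\mathbf Y$ is a function of $\mathbf Z$, and $(N-K)H(\mu)\le(N-K)\ln|\cX|=\delta N$. Therefore
\begin{align}
\tfrac1NH(\mathbf Z|\mathbf Y)\le2\delta+2L\sqrt\delta.\label{eq:upper}
\end{align}

\emph{Step 3: Lower bound.} Fix $i$. For $\mathbf r\in\cZ^{N-1}$, let $F_a,F_b$ and $\nu_a,\nu_b$ be the values of $F$ and $\nu$ at the two words obtained by inserting $a$ or $b$ into $\mathbf r$ at position $i$. If $\nu_a,\nu_b>0$, then $d$ takes the same value at both words, by safety. Conditioning also on whether $Z_i\in\{a,b\}$, and omitting terms with $\nu_a\nu_b=0$, we get
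\begin{align}
H(Z_i|\mathbf Z_{-i},\mathbf Y)&\ge\sum_{\mathbf r}(\nu_a+\nu_b)\,h\Big(\frac{\nu_a}{\nu_a+\nu_b}\Big)\ge\sum_{\mathbf r}\min\{\nu_a,\nu_b\}\\
&\ge\frac{\mu_*}{\Gamma}\,\E_{\mathbf r}\min\{F_a,F_b\}^2
\ge\frac{\mu_*}{\Gamma}\,\E_{\mathbf r}\Big[\tfrac12F_a^2-(F_a-F_b)^2\Big],\label{eq:edge}
\end{align}
where $\mathbf r\sim\mu^{N-1}$. The last step uses $F_a\le\min\{F_a,F_b\}+|F_a-F_b|$.

By the definition of $\nu$, we have $\E_{\mathbf r}F_a^2/\Gamma=\Pr(Z_i=a)/\mu(a)$. Since $g(a)=g(b)$, the conditional mean in $V_i(F)$ has a common value $\bar F$ at the two words. Hence
\begin{align}
V_i(F)\ge\mu_*\E_{\mathbf r}\big[(F_a-\bar F)^2+(F_b-\bar F)^2\big]\ge\frac{\mu_*}2\E_{\mathbf r}(F_a-F_b)^2 .
\end{align}
Substitute these two facts into \eqref{eq:edge} and average over $i$. Using $H(\mathbf Z|\mathbf Y)\ge\sum_iH(Z_i|\mathbf Z_{-i},\mathbf Y)$, then \eqref{eq:marg} and Theorem \ref{thm:smooth}, we obtain
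\begin{align}
\tfrac1NH(\mathbf Z|\mathbf Y)\ge\frac{\mu_*\bar\nu(a)}{2\mu(a)}-\frac{2}{N\Gamma}\sum_iV_i(F)\ge\frac{\mu_*}2-\frac{\sqrt\delta}2-2\eta.\label{eq:lower}
\end{align}

Together, \eqref{eq:upper} and \eqref{eq:lower} give $\mu_*/4\le2\delta+(2L+\frac12)\sqrt\delta$. Thus $\delta\ge\delta_1$ for some $\delta_1>0$ depending only on $f$. The lemma holds with $c_f=\min\{\delta_0,\delta_1\}/\ln|\cX|$.
\end{proof}

\subsection{Theorems \ref{thm:cap} and \ref{thm:red}: Achievability}\label{sec:ach}
The scheme applies the K\"orner--Marton idea \cite{KM} to the representation of Remark \ref{rem:finest}. Fix $1\le t\le K$.

We first need a homomorphism $\Phi:G^K\to G'$, with $\ln|G'|=O(t\ln(eK/t))$, whose kernel contains no nonzero word of weight at most $2t$. It suffices to treat each cyclic factor $\mathbb Z_{p^k}$ of $G$, with $p$ prime. The Gilbert--Varshamov argument gives a matrix over $\mathbb F_p$ with $K$ columns and $O(t\ln(eK/t))$ rows in which every set of at most $2t$ columns is independent. Lift this matrix to $\mathbb Z_{p^k}$. A nonzero word in its kernel can be written as $p^j\mathbf v$, where $j<k$ and $\mathbf v\not\equiv0\pmod p$. Then $\mathbf v\bmod p$ lies in the kernel over $\mathbb F_p$, so $p^j\mathbf v$ has weight above $2t$.

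The first $K$ gates receive the operands uncoded. In addition, source $m$ sends its syndrome $\Phi(\phi_m(\mathbf x_m))$ through a separate group of gates. On that group the other sources hold their inputs at fixed values for which $f$ depends on input $m$. These gates can therefore carry bits from source $m$. The syndrome is protected by a binary code of distance $2t+1$ and length $O(\ln|G'|+t)$. In total,
\begin{align}
N\le K+O(t\ln(eK/t)).\label{eq:length}
\end{align}

Suppose that at most $t$ faults occur. The decoder recovers all $M$ syndromes and adds them. By \eqref{eq:rep}, their sum is $\Phi(g(f(\mathbf x)))$. The first $K$ received symbols give the word $g(f(\mathbf x))$ with at most $t$ errors, so the decoder recovers this word exactly. If $f$ is abelian, then $g$ is injective and $f(\mathbf x)$ is determined. This completes the proof of Theorem \ref{thm:red}.

Now suppose that $W$ confuses no inseparable pair. Then each of the first $K$ gate outputs $z$ is determined by $g(z)$ and the received symbol $y$, because two candidates with $W(y|z)>0$ would form such a pair. So decoding succeeds whenever there are at most $t$ faults. Take $t=\lceil4\epsilon K\rceil$. If $\epsilon$ is below a constant $\epsilon_0(f)$ and $K$ is large, then \eqref{eq:length} gives $N\le2K$. The expected number of faults is then at most $t/2$ for every $\mathbf x$, and the error tends to zero by Chebyshev's inequality. The rate is $1-O(\epsilon\ln(1/\epsilon))$. For $\epsilon_0\le\epsilon\le1/2$, the claimed bound is trivial once $A_f$ is large enough. This completes the proof of Theorem \ref{thm:cap}.\hfill$\square$

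\subsection{Examples for Illustration}\label{sec:examples}
\subsubsection{AND and the half adder}
The AND gate is not abelian, so one erasure costs $\Omega(K)$ extra gates. The half adder outputs $(x_1\oplus x_2,\,x_1\wedge x_2)$, which is a relabeling of $x_1+x_2\in\mathbb Z$. It is abelian, so one fault costs $O(\log K)$ extra gates, although its output contains the AND of its inputs.

\subsubsection{Multiplication in $S_3$}
Two permutations are inseparable exactly when they have the same sign (see the Appendix). If a fault multiplies the output by a fixed transposition, the capacity tends to $1$ as $\epsilon\to0$. If a fault multiplies it by a fixed $3$-cycle, the capacity is at most $1-c_f$ for every $0<\epsilon\le1/2$.

\subsubsection{Multiplication in $\mathbb F_q$}
This gate is not abelian, but its restriction to $\mathbb F_q^*$ is, a fact also exploited in \cite{SDMM}. Let each source replace its zeros by ones and apply the scheme of Section \ref{sec:ach}. Let it also send the locations of its zeros, with error protection, through gates whose other input is $1$. This gives
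\begin{align}
N_f(K,t)\le K+\frac{2K}{\log_2q}+O(t\ln(eK/t)).
\end{align}
For large $q$ this is far below the roughly $2K$ gates used by Lagrange codes. It also shows that $c_f$ cannot be replaced by a constant independent of the gate.

\section{Outputs of Dense Product Sets}\label{sec:smooth}
This section proves Theorem \ref{thm:smooth}. We first show that a product structure at one gate forces a representation. We then show that conditioning on a few gates leaves an approximate product structure at a typical gate.

\subsection{Brief Review of Density Matrices}
A \emph{density matrix} is a positive semidefinite (PSD) complex matrix of trace one. Its diagonal, $\diag\rho$, is a probability distribution. We write $A\preceq B$ if $B-A$ is PSD. Tensor products of PSD matrices are PSD, and the trace of a product of two PSD matrices is nonnegative. The \emph{marginal} $\rho'$ of $\rho$ on some tensor factors is defined by $\Tr(A\rho')=\Tr((A\otimes I)\rho)$ for all $A$.

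Let $\cH=\mathbb C^{\cX}=\bigotimes_m\mathbb C^{\cX_m}$, with the standard inner product. For a matrix $A$ on $\cH$, let $A_i$ denote its action at position $i$ of $\cH^{\otimes n}$. We can regroup $\cH^{\otimes n}$ as $\bigotimes_m(\mathbb C^{\cX_m})^{\otimes n}$. A tensor product with respect to this grouping is called a \emph{product over sources}.

Let $P$ be the orthogonal projection of $\cH$ onto the functions of $f(x)$. Let $P^{(0)}$ be the orthogonal projection onto the smaller space of functions of $g(f(x))$. Both are conditional expectations under the uniform distribution. The difference $P^{(1)}=P-P^{(0)}$ is also an orthogonal projection.

For each $m$, fix finitely many PSD matrices $B_{m,s}$, $s\in\cS_m$, that sum to the identity and span all matrices on $\mathbb C^{\cX_m}$. To obtain them, take a PSD spanning family, scale it so that its sum is at most $I$, and append the remainder. For $s\in\cS=\cS_1\times\cdots\times\cS_M$, let $B_s=\bigotimes_mB_{m,s_m}$. Each density matrix $\rho$ on $\cH$ gives a distribution $p_\rho(s)=\Tr(B_s\rho)$, which determines $\rho$. With $p_{\rho,m}$ denoting its marginal on $\cS_m$, define
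\begin{align}
\Delta_1(\rho)=D\Big(p_\rho\,\Big\|\,\prod_mp_{\rho,m}\Big),\qquad
\Delta_2(\rho)=\ln|\cX|-H(\diag\rho).
\end{align}
Both are nonnegative. Both are continuous, since they are differences of entropies.

\subsection{One Gate}
\begin{lemma}\label{lem:one}
For every $\zeta\in(0,1)$ there is $\theta\in(0,1]$ such that $Q=P+\theta P^{(1)}$ satisfies
\begin{align}
\Tr(Q\rho)\le1+\theta\zeta+\Delta_1(\rho)+\Delta_2(\rho)\label{eq:one}
\end{align}
for every density matrix $\rho$ on $\cH$.
\end{lemma}

\begin{proof}
Let $\Psi(\rho)=\Tr((I-P)\rho)+\Delta_1(\rho)+\Delta_2(\rho)$. We claim that $\Psi(\rho)=0$ implies $\Tr(P^{(1)}\rho)=0$.

Suppose $\Psi(\rho)=0$, and let $\rho_m$ be the marginal of $\rho$ on $\mathbb C^{\cX_m}$. Since $\Delta_1(\rho)=0$, the matrices $\rho$ and $\bigotimes_m\rho_m$ give the same distribution on $\cS$, so they are equal. Let $R_m$ be the range of $\rho_m$. Since $\Tr((I-P)\rho)=0$, the space $\bigotimes_mR_m$ lies in the range of $P$.

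Since $\Delta_2(\rho)=0$, every diagonal entry of $\rho_m$ is positive. So no coordinate vanishes identically on $R_m$. The vectors of $R_m$ with no zero entry thus form the complement of finitely many proper subspaces, and they span $R_m$. Choose one such vector $\alpha_m\in R_m$ for each $m$. Their tensor product lies in the range of $P$, so
\begin{align}
\alpha_1(x_1)\cdots\alpha_M(x_M)=\gamma\big(f(x_1,\ldots,x_M)\big)
\end{align}
for some $\gamma:\cZ\to\mathbb C\setminus\{0\}$. This is a representation of $f$ in the multiplicative group of $\mathbb C$. Hence $\gamma$ takes equal values on inseparable outputs, and $\bigotimes_m\alpha_m$ lies in the range of $P^{(0)}$. These tensor products span the range of $\rho$, which proves the claim.

It follows that the continuous function $\Psi$ is positive on the compact set $\{\rho:\Tr(P^{(1)}\rho)\ge\zeta\}$. Choose $\theta\in(0,1]$ so that $\Psi\ge\theta$ on this set. Then $\theta\Tr(P^{(1)}\rho)\le\theta\zeta+\Psi(\rho)$ for every $\rho$, which is \eqref{eq:one}.
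\end{proof}

\subsection{Many Gates}
Let $\zeta,\theta,Q$ be as in Lemma \ref{lem:one}.

\begin{lemma}\label{lem:many}
Let $\sigma,\tau$ be density matrices on $\cH^{\otimes n}$, where $\tau$ is a product over sources. Suppose that $\sigma\preceq e^\lambda\tau$ and that every diagonal entry of $\tau$ is at most $e^\lambda|\cX|^{-n}$. Then, for every integer $1\le\ell\le n/2$,
\begin{align}
\frac1n\sum_{i=1}^n\Tr(Q_i\sigma)\le1+\theta\zeta+\frac\lambda\ell+\frac{2(2\lambda+\ell\ln|\cS|)}n.
\end{align}
\end{lemma}

\begin{proof}
For a tuple $J$ of distinct positions and $\mathbf s\in\cS^{|J|}$, let $B_{J,\mathbf s}$ act as $B_{s_k}$ at the $k^{th}$ position of $J$, for each $k$, and as the identity elsewhere. Define the distributions
\begin{align}
p_J(\mathbf s)=\Tr(B_{J,\mathbf s}\sigma),\qquad q_J(\mathbf s)=\Tr(B_{J,\mathbf s}\tau).
\end{align}
For $i\notin J$ and $p_J(\mathbf s)>0$, define a density matrix $\rho_{J,\mathbf s,i}$ on $\cH$ by
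\begin{align}
\Tr(A\rho_{J,\mathbf s,i})=\Tr(A_iB_{J,\mathbf s}\sigma)/p_J(\mathbf s),\qquad\forall A.
\end{align}
It is PSD because $A_iB_{J,\mathbf s}$ is PSD whenever $A$ is. Since $\sum_{\mathbf s}B_{J,\mathbf s}=I$, Lemma \ref{lem:one} gives
\begin{align}
\Tr(Q_i\sigma)=\E_{\mathbf s\sim p_J}\Tr(Q\rho_{J,\mathbf s,i})\le1+\theta\zeta+\E_{\mathbf s\sim p_J}\big[\Delta_1(\rho_{J,\mathbf s,i})+\Delta_2(\rho_{J,\mathbf s,i})\big].\label{eq:avg}
\end{align}
Draw a uniform tuple $(i_1,\ldots,i_\ell)$ of distinct positions and, independently, a uniform $j\in[1:\ell]$. Set $J=(i_1,\ldots,i_{j-1})$ and $i=i_j$. Then $i$ is uniform on $[1:n]$. It remains to bound the averages of $\Delta_1$ and $\Delta_2$ in \eqref{eq:avg}.

\emph{The average of $\Delta_1$.} Fix $J^*=(i_1,\ldots,i_\ell)$. We have $p_{J^*}\le e^\lambda q_{J^*}$, so $D(p_{J^*}\|q_{J^*})\le\lambda$. Under $p_{J^*}$, the first $j-1$ outcomes have distribution $p_J$. Given that they equal $\mathbf s$, the $j^{th}$ outcome has distribution $p_\rho$ with $\rho=\rho_{J,\mathbf s,i}$. Under $q_{J^*}$, the $M$ sequences of outcomes belonging to the different sources are independent, because $\tau$ is a product over sources. The corresponding conditional distribution is therefore a product distribution on $\cS_1\times\cdots\times\cS_M$. The divergence of $p_\rho$ from any product distribution is at least $\Delta_1(\rho)$. The chain rule now gives
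\begin{align}
\sum_{j=1}^\ell\E_{\mathbf s\sim p_J}\Delta_1(\rho_{J,\mathbf s,i})\le\lambda .
\end{align}
So the average of $\Delta_1$ is at most $\lambda/\ell$.

\emph{The average of $\Delta_2$.} Fix $J$ and let $n'=n-|J|\ge n/2$. For $\mathbf u\in\cX^{n'}$, let $\Pi_{\mathbf u}$ be the diagonal projection onto the words that equal $\mathbf u$ outside $J$. Let $(\mathbf S,\mathbf U)$ have joint distribution $\Tr(B_{J,\mathbf s}\Pi_{\mathbf u}\sigma)$. Then $\mathbf S\sim p_J$, and the distribution of $U_i$ given $\mathbf S=\mathbf s$ is $\diag\rho_{J,\mathbf s,i}$. The distribution of $\mathbf U$ is a marginal of $\diag\sigma$, so its atoms are at most $e^{2\lambda}|\cX|^{-n'}$. Thus
\begin{align}
\sum_{i\notin J}H(U_i|\mathbf S)\ge H(\mathbf U)-H(\mathbf S)\ge n'\ln|\cX|-2\lambda-\ell\ln|\cS|.
\end{align}
Given $J$, the position $i$ is uniform outside $J$. So the average of $\Delta_2$ is at most $(2\lambda+\ell\ln|\cS|)/n'$. Substituting both bounds into \eqref{eq:avg} proves the lemma.
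\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
Put $\zeta=\eta/5$, and take $\theta$ and $Q$ from Lemma \ref{lem:one}. Set
\begin{align}
\beta=\frac{\theta\zeta}{8(1+\ln|\cS|)},\qquad\delta_0=\frac{\theta\zeta\beta^2}2,\qquad N_0=\lceil1/\beta\rceil,\qquad k=\lceil\beta^2N\rceil .
\end{align}
Note that $\beta\le1/8$ and $\delta_0\le\beta^2$.

Let $\psi\in\cH^{\otimes N}$ be the indicator of $\cU$, scaled to unit norm. It is a product over sources. Its projection $\varphi=P^{\otimes N}\psi$ is proportional to the function $\mathbf u\mapsto F(f(\mathbf u))$. The range of $P^{\otimes N}$ contains the constant functions, so
\begin{align}
\|\varphi\|^2\ge|\cU|/|\cX|^N\ge e^{-\delta_0N}.\label{eq:overlap}
\end{align}
Applying $P^{(0)}_i$ to $\varphi$ takes the conditional expectation of $F$ given $\mathbf z_{-i}$ and $g(z_i)$, and $P_i^{(1)}\varphi=\varphi-P_i^{(0)}\varphi$. The quantity to be bounded is therefore
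\begin{align}
v:=\frac1N\sum_i\frac{V_i(F)}{\E[F(\mathbf Z)^2]}=\frac1N\sum_i\frac{\|P^{(1)}_i\varphi\|^2}{\|\varphi\|^2}.
\end{align}

For $T\subseteq[1:N]$, let $Q_T=\prod_{i\in T}Q_i$ and $w(T)=\langle\psi,Q_T\psi\rangle$. Let $w_j$ be the average of $w(T)$ over all sets of size $j$, so that $w_0=1$. We compare two bounds on $w_k$.

\emph{Lower bound.} The matrix $Q$ has eigenvalues $1$, $1+\theta$ and $0$ on the ranges of $P^{(0)}$, $P^{(1)}$ and $I-P$, respectively. Define a distribution on $\mathbf e\in\{0,1\}^N$ by
\begin{align}
\pi(\mathbf e)=\big\|(P^{(e_1)}\otimes\cdots\otimes P^{(e_N)})\psi\big\|^2\big/\|\varphi\|^2 .
\end{align}
Then $\E_\pi[\frac1N\sum_ie_i]=v$. Dropping the nonnegative contributions of the other joint eigenspaces gives
\begin{align}
w(T)\ge\|\varphi\|^2\,\E_\pi\big[(1+\theta)^{\sum_{i\in T}e_i}\big].
\end{align}
By \eqref{eq:overlap}, $w(T)\ge e^{-\delta_0N}$ for every $T$. Averaging over $T$ and using Jensen's inequality and $\ln(1+\theta)\ge\theta/2$, we get
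\begin{align}
w_k\ge e^{-\delta_0N}(1+\theta)^{kv}\ge\exp(-\delta_0N+\theta kv/2).\label{eq:wlow}
\end{align}

\emph{Upper bound.} Fix $T$ with $|T|<k$, so that $|T|<\beta^2N$ and $n=N-|T|\ge N/2$. Define density matrices $\sigma,\tau$ on the positions outside $T$ by
\begin{align}
\Tr(A\sigma)=\langle\psi,(Q^{\otimes|T|}\otimes A)\psi\rangle/w(T),\qquad
\Tr(A\tau)=\langle\psi,(I\otimes A)\psi\rangle,\qquad\forall A,
\end{align}
where the first factor acts on the positions in $T$. The matrix $\tau$ is a product over sources, because $\psi$ is. Its diagonal is a marginal of the uniform distribution on $\cU$, so its diagonal entries are at most $e^{\delta_0N}|\cX|^{-n}$. Since $0\preceq Q\preceq2I$ and $w(T)\ge e^{-\delta_0N}$, we also have $\sigma\preceq2^{|T|}e^{\delta_0N}\tau$.

Lemma \ref{lem:many} therefore applies with $\lambda=2\beta^2N$ and $\ell=\lceil\beta N\rceil$, where $\ell\le2\beta N\le n/2$. Its error terms satisfy
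\begin{align}
\frac\lambda\ell+\frac{2(2\lambda+\ell\ln|\cS|)}n\le2\beta+16\beta^2+8\beta\ln|\cS|\le8\beta(1+\ln|\cS|)=\theta\zeta.
\end{align}
Since $\Tr(Q_i\sigma)=w(T\cup\{i\})/w(T)$ for $i\notin T$, we conclude that
\begin{align}
\frac1n\sum_{i\notin T}w(T\cup\{i\})\le(1+2\theta\zeta)\,w(T).
\end{align}
Averaging over $T$ gives $w_{j+1}\le(1+2\theta\zeta)w_j$ for all $j<k$. Hence
\begin{align}
w_k\le\exp(2\theta\zeta k).\label{eq:wup}
\end{align}

Combining \eqref{eq:wlow} and \eqref{eq:wup}, and using $k\ge\beta^2N$,
\begin{align}
v\le4\zeta+\frac{2\delta_0N}{\theta k}\le5\zeta=\eta .
\end{align}
This proves Theorem \ref{thm:smooth}.\hfill$\square$

\section{Conclusion}\label{sec:conclusion}
We determined which finite gates can be protected at a rate approaching one in Elias's model with unrestricted encoders and decoder. They are exactly the abelian gates. For a general gate, the weak faults that can be corrected at vanishing cost are exactly those that never confuse two inseparable outputs.

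Two questions remain. The first is the size of the jump in capacity. For AND, the capacity under weak noise is asymptotically between $1/2$ and $1-c_f$, and our proof gives no numerical value for $c_f$. The second is whether the dichotomy holds when the error is averaged over uniform operands, or when the encoders are randomized. Our converse does not cover these cases, because the change of measure in \eqref{eq:dom} may concentrate on exponentially rare operands. A version of Theorem \ref{thm:smooth} for Shannon entropy in place of the second moment would address this.

\appendix[Proof of Corollary \ref{cor:gates}]
\emph{Part 1.} Let $f$ be abelian, so that $g$ is injective. Suppose that $x_m,x_m'\in\cX_m$ give the same output for some values of the other arguments. Then \eqref{eq:rep} gives $\phi_m(x_m)=\phi_m(x'_m)$. By \eqref{eq:rep} again, they give the same output for all values of the other arguments. They are thus interchangeable, and hence equal. So an abelian gate is injective in each argument. A nonzero multilinear map with $M\ge2$ depends on each argument but becomes constant when another argument is zero. It therefore fails this condition, also after interchangeable symbols are merged.

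\emph{Part 2.} If $f$ is abelian and $|\cZ|=2$, then Part 1 shows that $|\cX_m|=2$ for all $m$ and that changing any one input changes the output. So $f$ is parity up to relabeling.

\emph{Part 3.} Let $f(x,y)=xy$ in a finite group, and consider any representation $\phi_1(x)+\phi_2(y)=\gamma(xy)$. Then
\begin{align}
\gamma(xy)+\gamma(1)=\phi_1(x)+\phi_2(1)+\phi_1(1)+\phi_2(y)=\gamma(x)+\gamma(y).
\end{align}
Thus $\gamma-\gamma(1)$ is a homomorphism to an abelian group, and it is constant on the cosets of the commutator subgroup. Conversely, the quotient map by the commutator subgroup gives a representation. So two outputs are inseparable exactly when they lie in the same coset, and the gate is abelian only if the group is.\hfill$\square$

\end{document}
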